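\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Uniform resurgence of Hankel and Bessel functions]{Resurgence and error bounds for the Hankel and Bessel functions of large order and arbitrary argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nemes represented the remainder after $N$ terms of the Nicholson--Debye expansion of $H^{(1)}_{z-\kappa}(z)$ by resurgence integrals, provided that $|\Re(\kappa)|<\frac{N+1}{3}$. We remove this hypothesis, and we obtain the result as a special case of one exact formula in which the ratio of argument to order ranges over a half-plane. We then determine, for positive order and argument, when the two series in Olver's uniform expansion are enveloping. The second series always is. The first is enveloping when the argument is at least the order, but not in general; in the remaining range we bound its remainder with an asymptotically optimal constant. We also find the late coefficients of the transitional expansions, which answers the Bessel case of a question of Nemes.
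\end{abstract}
\maketitle

\section{Introduction and main results}\label{section1}

The classical description of a cylinder function whose large argument $z$ is close to its order $z-\kappa$ goes back to Nicholson and Debye (see \cite[\S8.42]{Watson}). For the first Hankel function it reads
\begin{equation}\label{ND}
H^{(1)}_{z-\kappa}(z)\sim-\frac{2}{3\pi}\sum_{n=0}^\infty 6^{\frac{n+1}{3}}B_n(\kappa)e^{\frac{2(n+1)\pi i}{3}}\sin\left(\frac{(n+1)\pi}{3}\right)\frac{\Gamma\left(\frac{n+1}{3}\right)}{z^{\frac{n+1}{3}}},
\end{equation}
where $B_n(\kappa)$ is a polynomial of degree $n$. Using the method of Berry and Howls \cite{BH}, Nemes \cite[Theorem 1.1]{Nemes15} expressed the remainder $R_N^{(H)}(z,\kappa)$ after $N$ terms through integrals of $H^{(1)}_{it\pm\kappa}(it)$. His theorem requires $|\Re(\kappa)|<\frac{N+1}{3}$, and it yields bounds in terms of the neglected terms only when $\kappa=0$. Moreover, the series \eqref{ND} loses its asymptotic character unless $\kappa=o(z^{1/3})$. Debye's expansions for a fixed ratio $x\geq1$ of argument to order were treated in \cite{Nemes14}, but not uniformly as $x\to1$. A general theory for saddles of higher order is given in \cite{BHNO}.

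Two expansions of Olver go beyond the range of \eqref{ND}. The \emph{transitional} expansion \cite{Olver52}, \cite[\S10.19(iii)]{DLMF} is
\begin{equation}\label{trans}
J_\nu(\nu+a\nu^{\frac13})\sim\frac{2^{\frac13}}{\nu^{\frac13}}\sum_{m=0}^\infty\frac{E_m(a)}{\nu^{\frac{2m}{3}}},\qquad
E_m(a)=\Ai(-2^{\frac13}a)P_m(a)+2^{\frac13}\Ai'(-2^{\frac13}a)Q_{m-1}(a),
\end{equation}
with polynomials $P_m$, $Q_m$ and $Q_{-1}=0$. It holds for fixed complex $a$ in closed subsectors of $|\arg\nu|<\frac\pi2$. The \emph{uniform} expansion \cite{Olver54}, \cite[\S10.20]{DLMF} is
\begin{equation}\label{unif}
J_\nu(\nu x)\sim\phi\left(\frac{\Ai(\nu^{\frac23}\zeta)}{\nu^{\frac13}}\sum_{n=0}^\infty\frac{\sA_n(\zeta)}{\nu^{2n}}+\frac{\Ai'(\nu^{\frac23}\zeta)}{\nu^{\frac53}}\sum_{n=0}^\infty\frac{\sB_n(\zeta)}{\nu^{2n}}\right).
\end{equation}
Here $\zeta$ and $\phi$ are the analytic functions of $x$ in $\Re(x)>0$ determined by
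\[
\tfrac23(-\zeta)^{\frac32}=\sqrt{x^2-1}-\arccos\frac1x\quad(x>1),\qquad \phi=\left(\frac{4\zeta}{1-x^2}\right)^{\frac14}.
\]
Thus $\zeta>0$ for $0<x<1$, while $\zeta=0$ and $\phi=2^{1/3}$ at $x=1$. In both expansions, $Y_\nu$ is obtained on replacing $\Ai$ by $-\Bi$.

Error bounds for \eqref{unif} in terms of variations of the coefficients are due to Olver \cite[Ch.~11]{OlverBook}. The exact functions represented by the two series were studied by Boyd \cite{Boyd87} and by Dunster, Gil and Segura \cite{DGS17}. The latter authors also obtained numerically very sharp bounds for a rearranged form of the expansion \cite{DGS19,DGS20}. The resurgence of the coefficients $\sA_n$ and $\sB_n$ was established by Howls and Olde Daalhuis \cite{HO}, who expanded the late coefficients in terms of the early ones. For \eqref{trans}, the resurgence problem was posed by Nemes \cite[\S4]{Nemes24}, after he had solved its analogue for the incomplete gamma function.

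Our purpose is to give one exact formula, free of conditions on $\kappa$ and $N$, which covers both \eqref{ND} and \eqref{unif}, and to extract from it error bounds for every positive argument.

Let $\Re(x)>0$ and $\kappa\in\mathbb C$. For $\Re(w)>0$, define $F_0(w,\kappa)$ and $F_1(w,\kappa)$ by
\begin{equation}\label{defF}
\begin{split}
J_{w-\kappa}(wx)&=\phi\left(w^{-\frac13}\Ai(w^{\frac23}\zeta)F_0(w,\kappa)+w^{-\frac23}\Ai'(w^{\frac23}\zeta)F_1(w,\kappa)\right),\\
Y_{w-\kappa}(wx)&=-\phi\left(w^{-\frac13}\Bi(w^{\frac23}\zeta)F_0(w,\kappa)+w^{-\frac23}\Bi'(w^{\frac23}\zeta)F_1(w,\kappa)\right).
\end{split}
\end{equation}
For $\Re(w)<0$, put $F_j(w,\kappa)=(-1)^jF_j(-w,-\kappa)$. The dependence on $x$ is suppressed. For $t>0$, set
\[
k_0(t)=-\frac{\Ai'(-t^{\frac23}\zeta)}{\phi\, t^{\frac23}},\qquad k_1(t)=\frac{\Ai(-t^{\frac23}\zeta)}{\phi\, t^{\frac13}},\qquad h_\kappa(t)=ie^{-2\pi i\kappa}H^{(1)}_{it-\kappa}(itx).
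\]
Circles are always traversed anticlockwise.

\begin{theorem}\label{thm1}
Let $\Re(x)>0$, $j\in\{0,1\}$ and $r>0$. For every complex $\kappa$, every integer $N\geq0$, and $|w|>r$, $\Re(w)\neq0$, we have
\[
F_j(w,\kappa)=\sum_{n=0}^{N-1}\frac{f_{j,n}}{w^n}+R_{j,N}(w,\kappa).
\]
The coefficients do not depend on $r$, and
\begin{equation}\label{coef}
f_{j,n}=\frac12\int_r^{+\infty}t^ne^{-2\pi t}k_j(t)\left(i^{n-j}h_\kappa(t)+(-i)^{n-j}h_{-\kappa}(t)\right)dt+\frac1{2\pi i}\oint_{|\sigma|=r}\sigma^{n-1}F_j(\sigma,\kappa)\,d\sigma,
\end{equation}
\begin{equation}\label{rem}
\begin{split}
R_{j,N}(w,\kappa)={}&\frac1{2w^N}\int_r^{+\infty}t^Ne^{-2\pi t}k_j(t)\left(\frac{i^{N-j}h_\kappa(t)}{1-it/w}+\frac{(-i)^{N-j}h_{-\kappa}(t)}{1+it/w}\right)dt\\
&+\frac1{2\pi iw^N}\oint_{|\sigma|=r}\frac{\sigma^{N-1}F_j(\sigma,\kappa)}{1-\sigma/w}\,d\sigma.
\end{split}
\end{equation}
If $|\Re(\kappa)|<N+\frac{j+1}3$, one may take $r=0$ and omit the integral over the circle in \eqref{rem}. The same holds for \eqref{coef}, with $n$ in place of $N$.
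\end{theorem}

The Hankel functions are $J\pm iY$. The derivatives follow from $2\mathcal C'_\nu=\mathcal C_{\nu-1}-\mathcal C_{\nu+1}$, which only shifts $\kappa$ by $\pm1$. The case $x=1$ is the unconditional form of Nemes' theorem.

\begin{corollary}\label{cor}
Let $x=1$. Then $f_{0,n}=(-6)^n(\frac13)_nB_{3n}(\kappa)$ and $f_{1,n}=-2^{1/3}(-6)^n(\frac23)_nB_{3n+1}(\kappa)$. For all $\kappa\in\mathbb C$, $N\geq0$ and $-\frac\pi2<\arg z<\frac{3\pi}2$,
\[
R_N^{(H)}(z,\kappa)=2^{\frac43}\left(\frac{e^{-\frac\pi3i}\Ai(0)}{z^{\frac13}}R_{0,\lceil N/3\rceil}(z,\kappa)+\frac{e^{\frac\pi3i}\Ai'(0)}{z^{\frac23}}R_{1,\lceil(N-1)/3\rceil}(z,\kappa)\right),
\]
where \eqref{rem} is used with any $0<r<|z|$, and the limiting value is taken on $\arg z=\frac\pi2$.
\end{corollary}

When $|\Re(\kappa)|<\frac{N+1}3$ we may take $r=0$, and we recover the formula of \cite{Nemes15}, arranged as in \S5.1 of that paper.

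The case $\kappa=0$, $w=\nu$ corresponds to \eqref{unif}. Here $r=0$ is always admissible, and the difference between argument and order is carried by $x$. Write $h=h_0$, and define the remainders of the two series by
\[
F_0(\nu,0)=\sum_{n=0}^{N-1}\frac{\sA_n(\zeta)}{\nu^{2n}}+R_N^{\sA}(\nu,\zeta),\qquad
\nu F_1(\nu,0)=\sum_{n=0}^{N-1}\frac{\sB_n(\zeta)}{\nu^{2n}}+R_N^{\sB}(\nu,\zeta).
\]
By \eqref{defF}, these two remainders determine the truncation errors of $J_\nu$, $Y_\nu$, $H_\nu^{(1)}$ and $H_\nu^{(2)}$ simultaneously. Theorem \ref{thm1} gives, for $|\arg\nu|<\frac\pi2$,
\begin{equation}\label{stieltjes}
\begin{split}
R_N^{\sA}(\nu,\zeta)&=\frac{(-1)^N}{\nu^{2N}}\int_0^{+\infty}\frac{t^{2N}e^{-2\pi t}k_0(t)h(t)}{1+(t/\nu)^2}\,dt,\\
R_N^{\sB}(\nu,\zeta)&=\frac{(-1)^N}{\nu^{2N}}\int_0^{+\infty}\frac{t^{2N+1}e^{-2\pi t}k_1(t)h(t)}{1+(t/\nu)^2}\,dt.
\end{split}
\end{equation}
The same integrals without the denominators $1+(t/\nu)^2$ equal $(-1)^N\sA_N(\zeta)$ and $(-1)^N\sB_N(\zeta)$. These coefficient formulas are closely related to the work \cite{HO}, and we claim no priority for them.

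We call a series \emph{enveloping} if, for all $\nu>0$ and $N\geq0$, the quotient of the $N$th remainder by the first neglected term lies in $(0,1)$. One would like both series in \eqref{unif} to be enveloping for all $x>0$. The next theorem proves this for the second series and shows how it fails for the first. Put $\theta=\arg\nu$ and
\[
\chi(\theta)=\begin{cases}1&\text{if }|\theta|\leq\frac\pi4,\\|\csc(2\theta)|&\text{if }\frac\pi4<|\theta|<\frac\pi2,\end{cases}
\qquad c_0=2\sup_{y\geq0}|\Ai(-y)\Ai'(-y)|\approx0.35.
\]

\begin{theorem}\label{thm2}
Let $|\theta|<\frac\pi2$ and $N\geq0$.
\begin{enumerate}
\item[(i)] If $x\geq1$, both series are enveloping, $(-1)^N\sA_N(\zeta)>0$, $(-1)^N\sB_N(\zeta)>0$, and
\[
|R_N^{\sA}(\nu,\zeta)|\leq\chi(\theta)\frac{|\sA_N(\zeta)|}{|\nu|^{2N}},\qquad|R_N^{\sB}(\nu,\zeta)|\leq\chi(\theta)\frac{|\sB_N(\zeta)|}{|\nu|^{2N}}.
\]
\item[(ii)] If $0<x<1$, the series $\sum\sB_n(\zeta)\nu^{-2n}$ is still enveloping, and $(-1)^N\sB_N(\zeta)>0$. For complex $\nu$,
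\[
|R_N^{\sB}(\nu,\zeta)|\leq6\chi(\theta)\frac{|\sB_N(\zeta)|}{|\nu|^{2N}}.
\]
\item[(iii)] For each $N\geq1$ there is an $x\in(0,1)$ at which $\sA_N(\zeta)=0$, although $R_N^{\sA}(\nu,\zeta)\neq0$ for some $\nu>0$. Hence no constant multiple of the first neglected term bounds $R^{\sA}_N$ on $0<x<1$. However, throughout this interval,
\begin{equation}\label{Abound}
|R_N^{\sA}(\nu,\zeta)|\leq\chi(\theta)\left(c_0+\frac4{2N-1}\right)\frac{\Gamma(2N)}{(2\pi|\nu|)^{2N}}\qquad(N\geq1).
\end{equation}
The constant $c_0$ is optimal: $\sup_{\zeta>0}|\sA_N(\zeta)|\sim c_0\Gamma(2N)(2\pi)^{-2N}$ as $N\to+\infty$.
\end{enumerate}
\end{theorem}

At $x=1$, part (i) rests on the positivity of $iH^{(1)}_{it}(it)$, as do the bounds of \cite{Nemes14,Nemes15}. Part (ii) lies deeper, because the integrand in \eqref{stieltjes} is then a product of two oscillating functions.

Our last result concerns \eqref{trans}. Throughout, $\omega=e^{2\pi i/3}$. Write
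\[
p_{0,n}=P_n,\qquad p_{1,n}=2^{\frac13}Q_{n-1},\qquad e_0(a)=-\Ai'(-2^{\frac13}a),\qquad e_1(a)=\Ai(-2^{\frac13}a).
\]

\begin{theorem}\label{thm3}
Fix $a\in\mathbb C$, $j\in\{0,1\}$ and an integer $M\geq0$. As $n\to+\infty$,
\[
p_{j,n}(a)=\frac23\sum_{m=0}^{M-1}(-1)^{n+m}\frac{\Gamma\left(\frac23(n-m)\right)}{(2\pi)^{\frac23(n-m)}}\sum_{l=0}^2\omega^{-l(n+j)}e_j(\omega^la)E_m(\omega^la)+\cO_{a,M}\left(\frac{\Gamma\left(\frac23(n-M)\right)}{(2\pi)^{\frac23(n-M)}}\right).
\]
\end{theorem}

Section \ref{section2} contains the proofs of Theorem \ref{thm1} and Corollary \ref{cor}. Theorems \ref{thm2} and \ref{thm3} are proved in Sections \ref{section3} and \ref{section4}, and Section \ref{section5} lists what remains open. The modulus and phase estimates needed for Theorem \ref{thm2} are collected in Appendix \ref{appendix}.

\section{Proofs of the resurgence formulas}\label{section2}

Instead of deforming steepest descent paths, we recover $F_j$ from its jumps. This is the Cauchy--Heine technique, which Boyd \cite{Boyd90} used for Bessel functions of large argument.

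\subsection{Two lemmas}

\begin{lemma}\label{CH}
Let finitely many rays from the origin divide the region $|\sigma|\geq r$ into sectors. Suppose that on each sector $F$ is the restriction of a function which is analytic and $\cO(\exp(|\sigma|^c))$ on a wider closed sector, for some $c>0$. On a dividing ray, let $\Delta$ be the value of $F$ from the clockwise side minus its value from the anticlockwise side. Assume that $\Delta$ decays faster than every power of $|\sigma|$, and that $F$ is bounded along each non-dividing ray. Put
\[
\cI[g]=\frac1{2\pi i}\left(\sum_{\mathrm{rays}}\int\Delta(\sigma)g(\sigma)\frac{d\sigma}\sigma+\oint_{|\sigma|=r}F(\sigma)g(\sigma)\frac{d\sigma}\sigma\right),
\]
where the rays run from the circle to infinity. Then, for $N\geq0$ and $|w|>r$ off the dividing rays,
\begin{equation}\label{CHformula}
F(w)=\sum_{n=0}^{N-1}\frac{\cI[\sigma^n]}{w^n}+\frac1{w^N}\,\cI\left[\frac{\sigma^N}{1-\sigma/w}\right].
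\end{equation}
\end{lemma}

\begin{proof}
Let $C(w)=\cI[(w-\sigma)^{-1}]$. Define $E(w)=F(w)/w-C(w)$ for $|w|>r$ and $E(w)=-C(w)$ for $|w|<r$. By Plemelj's formula, $E$ has no jump across the circle or the rays. At their junctions it grows at most logarithmically, so it is entire.

If $w$ is large and close to a ray, we indent that ray along an arc of radius $1$ about $w$. This shows that $E$ has finite order. Along every non-dividing ray, $E$ tends to $0$. The Phragm\'en--Lindel\"of theorem, applied to sufficiently narrow sectors, shows that $E$ is bounded, and so $E\equiv0$. This is \eqref{CHformula} for $N=0$. The finite geometric series gives the general case.
\end{proof}

Next, introduce the cross-products
\[
X_0(\nu,z,y)=J_\nu(z)\Bi'(y)+Y_\nu(z)\Ai'(y),\qquad X_1(\nu,z,y)=-J_\nu(z)\Bi(y)-Y_\nu(z)\Ai(y).
\]

\begin{lemma}\label{connection}
For all $\nu$ and $y$, and all $z$ on the Riemann surface of the logarithm,
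\begin{align*}
e^{\frac\pi3i}X_0(-\nu,ze^{\pi i},\omega y)-X_0(\nu,z,y)&=ie^{-\frac\pi3i}e^{-2\pi i\nu}H^{(1)}_{-\nu}(ze^{\pi i})\Ai'(\bar\omega y),\\
e^{-\frac\pi3i}X_1(-\nu,ze^{\pi i},\omega y)-X_1(\nu,z,y)&=-ie^{\frac\pi3i}e^{-2\pi i\nu}H^{(1)}_{-\nu}(ze^{\pi i})\Ai(\bar\omega y).
\end{align*}
\end{lemma}

\begin{proof}
Put $\cA_1(y)=\Ai(y)-i\Bi(y)=2e^{-\pi i/3}\Ai(\omega y)$ and $\cA_2(y)=\Ai(y)+i\Bi(y)=2e^{\pi i/3}\Ai(\bar\omega y)$. Then
\begin{equation}\label{cross}
2iX_1=H^{(2)}_\nu(z)\cA_1(y)-H^{(1)}_\nu(z)\cA_2(y),\qquad X_0=-\partial X_1/\partial y.
\end{equation}
By \cite[(9.2.11), (10.4.6), (10.11.4), (10.11.5)]{DLMF},
\begin{equation}\label{cont}
\begin{aligned}
H^{(1)}_{-\nu}(ze^{\pi i})&=-H^{(2)}_\nu(z),&H^{(2)}_{-\nu}(ze^{\pi i})&=H^{(1)}_\nu(z)+(1+e^{-2\pi i\nu})H^{(2)}_\nu(z),\\
\cA_1(\omega y)&=-e^{\frac\pi3i}\cA_2(y),&\cA_2(\omega y)&=e^{\frac\pi3i}\left(\cA_1(y)+\cA_2(y)\right).
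\end{aligned}
\end{equation}
Substitution in \eqref{cross} gives
\[
2ie^{-\frac\pi3i}X_1(-\nu,ze^{\pi i},\omega y)=2iX_1(\nu,z,y)-e^{-2\pi i\nu}H^{(2)}_\nu(z)\cA_2(y),
\]
which is the second identity. The first follows on differentiating with respect to $y$.
\end{proof}

We shall also need a crude growth estimate. If $|z|$ is bounded below and $\arg z$ is bounded, then
\begin{equation}\label{crude}
H^{(1,2)}_\nu(z)=\cO\left(\exp\left(C(|\nu|+|z|)^2\right)\right)
\end{equation}
for some $C$. Indeed, Schl\"afli's integral gives such a bound for these functions and their derivatives at $z=1$, and Gronwall's inequality for Bessel's equation in the variable $\log z$ propagates it.

\subsection{Proof of Theorem \ref{thm1}}

Since the Wronskian of $\Ai$ and $\Bi$ is $1/\pi$, solving \eqref{defF} gives
\begin{equation}\label{FX}
F_j(w,\kappa)=\frac{\pi w^{\frac{j+1}3}}{\phi}X_j\left(w-\kappa,wx,w^{\frac23}\zeta\right)\qquad(\Re(w)>0).
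\end{equation}
The right-hand side continues to wider sectors, and it has finite order there by \eqref{crude}. We apply Lemma \ref{CH}, with the two halves of the imaginary axis as dividing rays.

\emph{The jumps.} In Lemma \ref{connection} take $\nu=-it+\kappa$, $z=txe^{-\pi i/2}$ and $y=e^{-\pi i/3}t^{2/3}\zeta$, so that $\bar\omega y=-t^{2/3}\zeta$. For the boundary values of \eqref{FX} we obtain
\[
F_j(it,\kappa)-(-1)^jF_j(-it,-\kappa)=\pi i^{1-j}te^{-2\pi t}k_j(t)h_\kappa(t).
\]
This is the jump at $it$. The jump at $-it$ is $(-1)^j$ times the same expression with $-\kappa$ in place of $\kappa$. Hence
\begin{equation}\label{jump}
\Delta(\pm it)=\pi i(\pm i)^{-j}te^{-2\pi t}k_j(t)h_{\pm\kappa}(t).
\end{equation}

\emph{Decay of the jumps.} We have
\begin{equation}\label{hK}
h_\kappa(t)=\frac2\pi e^{\frac\pi2t-\frac{3\pi i}2\kappa}K_{it-\kappa}(tx),\qquad|K_{it-\kappa}(tx)|\leq K_{\Re(\kappa)}(t\Re(x)),
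\end{equation}
where the inequality comes from $K_\mu(z)=\int_0^{+\infty}e^{-z\cosh u}\cosh(\mu u)\,du$. In the half-plane $\Re(x)>0$ cut along $(0,1]$, the principal value of $\rho=\frac23(-\zeta)^{3/2}$ is $\sqrt{x^2-1}-\arccos(1/x)$ \cite[\S10.20(ii)]{DLMF}. There $\Re\sqrt{x^2-1}\geq0$ and $\Re\arccos(1/x)\leq\frac\pi2$. Thus $\Re(\rho)\geq-\frac\pi2$, and by continuity this also holds on the cut. Consequently $k_j(t)=\cO(e^{\pi t/2})$ as $t\to+\infty$. Therefore $\Delta(\pm it)=\cO(te^{-\pi t})$, locally uniformly in $\Re(x)>0$.

\emph{Boundedness along rays.} Suppose first that $x>1$. In Schl\"afli's integral
\[
H^{(1)}_{w-\kappa}(wx)=\frac1{\pi i}\int_{-\infty}^{\infty+\pi i}e^{w(x\sinh u-u)}e^{\kappa u}\,du\qquad(\Re(w)>0),
\]
use Debye's path through the simple saddle $i\arccos(1/x)$ \cite[\S8.32]{Watson}. On this path $x\sinh u-u-i\rho$ is real, with a non-degenerate maximum $0$ at the saddle. Laplace's method, together with complex conjugation, gives
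\[
H^{(1,2)}_{w-\kappa}(wx)=\cO\left(w^{-\frac12}e^{\pm iw\rho}\right)
\]
along each ray in $\Re(w)>0$. Along the same rays,
\[
\cA_{1,2}(w^{\frac23}\zeta)=\cO\left(w^{-\frac16}e^{\pm iw\rho}\right),\qquad\cA'_{1,2}(w^{\frac23}\zeta)=\cO\left(w^{\frac16}e^{\pm iw\rho}\right).
\]
By \eqref{cross} and \eqref{FX}, $F_j$ is bounded along these rays for every $\kappa$. It is therefore bounded along the rays in $\Re(w)<0$ as well.

Lemma \ref{CH} and \eqref{jump} now give \eqref{coef} and \eqref{rem} for $x>1$. All the terms are analytic in $\Re(x)>0$, so the formulas hold in this half-plane. Since $R_{j,N}=\cO(w^{-N})$ as $w\to+\infty$, the $f_{j,n}$ are the coefficients of the asymptotic expansion of $F_j$. In particular they do not depend on $r$.

Finally, for each $\delta>0$ we have $H^{(1,2)}_{\sigma\mp\kappa}(\sigma x)=\cO(|\sigma|^{-|\Re(\kappa)|-\delta})$ as $\sigma\to0$ in $|\arg\sigma|\leq\frac\pi2$. Hence the integral over the circle in \eqref{rem}, and the contribution of $0<t<r$ to the other integral, are both $\cO(r^{N+(j+1)/3-|\Re(\kappa)|-\delta})$ whenever this exponent is positive. Letting $r\to0$ proves the last assertion. \qed

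\medskip
For $\kappa=0$, formula \eqref{coef} shows that $f_{j,n}=0$ unless $n\equiv j\pmod2$. Inserting Olver's expansions in \eqref{FX} identifies $f_{0,2n}=\sA_n(\zeta)$ and $f_{1,2n+1}=\sB_n(\zeta)$. This gives \eqref{stieltjes}.

\subsection{Proof of Corollary \ref{cor}}

For $\Re(w)>0$, \eqref{defF} gives
\begin{equation}\label{H1}
H^{(1)}_{w-\kappa}(wx)=\phi\left(w^{-\frac13}\cA_1(w^{\frac23}\zeta)F_0(w,\kappa)+w^{-\frac23}\cA_1'(w^{\frac23}\zeta)F_1(w,\kappa)\right),
\end{equation}
and likewise for $H^{(2)}$ with $\cA_2$. By the two identities in the left column of \eqref{cont}, the formula for $H^{(2)}$ at $(w,-\kappa)$ is the same as \eqref{H1} at $(we^{\pi i},\kappa)$. Thus \eqref{H1} also holds for $\frac\pi2<\arg w<\frac{3\pi}2$.

Now put $x=1$, and use $\cA_1(0)=2e^{-\pi i/3}\Ai(0)$ and $\cA_1'(0)=2e^{\pi i/3}\Ai'(0)$. Comparison with \eqref{ND} gives the stated values of $f_{j,n}$. The non-zero terms among the first $N$ terms of \eqref{ND} are the first $\lceil N/3\rceil$ terms coming from $F_0$ and the first $\lceil(N-1)/3\rceil$ terms coming from $F_1$. \qed

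\section{Error bounds}\label{section3}

In this section $\kappa=0$ and $x>0$. We repeatedly use the elementary bound $|1+(t/\nu)^2|^{-1}\leq\chi(\theta)$ for $t>0$.

\subsection{The range $x\geq1$}

In $K_{it}(tx)=\frac12\int_{-\infty}^{+\infty}e^{-tx\cosh u-itu}\,du$, move the path to the steepest descent curve $u+i(v-\frac\pi2)$, where $u$ is real and $\cos v=u/(x\sinh u)$, $0\leq v<\frac\pi2$ (cf.\ \cite{Temme}). Since $v$ is an even function of $u$, \eqref{hK} becomes
\begin{equation}\label{hpos}
h(t)=\frac2\pi\int_0^{+\infty}e^{-t(x\cosh u\sin v-v)}\,du>0.
\end{equation}
Also $k_0(t)>0$ and $k_1(t)>0$, because $\zeta\leq0$. The integrands in \eqref{stieltjes} are therefore positive for $\nu>0$, and part (i) of Theorem \ref{thm2} follows.

These bounds extend across the Stokes lines. In \eqref{hpos} we have $x\cosh u\sin v=u\coth u\tan v\geq v$. Moreover, $k_0$ and $k_1$ are positive multiples of $K_{2/3}(\rho t)$ and $K_{1/3}(\rho t)$, or of $t^{-2/3}$ and $t^{-1/3}$ when $x=1$. Thus $|k_j(t)h(t)|\leq k_j(\Re t)h(\Re t)$ for $\Re t>0$. Rotate the paths in \eqref{stieltjes} through an angle $\vartheta$ with $|\vartheta|<\frac\pi2$. For $|\theta-\vartheta|<\frac\pi2$, the analytic continuations of the remainders then satisfy the bounds in (i), with $\chi(\theta)$ replaced by $\chi(\theta-\vartheta)\sec^{2N+1}\vartheta$ and $\chi(\theta-\vartheta)\sec^{2N+2}\vartheta$, respectively.

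\subsection{The second series for $0<x<1$}

Put
\[
\tau=\sqrt{1-x^2},\qquad\xi=\tfrac23\zeta^{\frac32}=\artanh\tau-\tau,\qquad s=t\xi,\qquad y=t^{\frac23}\zeta,
\]
so that $s=\frac23y^{3/2}$. Define
\begin{gather*}
U=|\Gamma(1+it)|\,\tau^{\frac12}I_{-it}(tx),\qquad U_0=\pi^{\frac12}y^{\frac14}\left(\Bi(-y)+i\Ai(-y)\right),\\
V=-\pi^{\frac12}y^{-\frac14}\Ai'(-y),\qquad\varpi(t)=e^{-2\pi t}(1-e^{-2\pi t})^{-\frac12}.
\end{gather*}
Note that $U_0$ and $V$ depend on $s$ alone. From \eqref{hK}, $K_{it}=\pi\,\Im(I_{-it})/\sinh(\pi t)$ and $|\Gamma(1+it)|^2=\pi t/\sinh(\pi t)$, we find
\begin{equation}\label{densities}
te^{-2\pi t}k_1(t)h(t)=\frac2{\pi\zeta^{\frac12}}\varpi(t)\,\Im(U)\,\Im(U_0),\qquad
te^{-2\pi t}k_0(t)h(t)=\frac2\pi\varpi(t)\,V\,\Im(U).
\end{equation}
The following estimates are proved in Appendix \ref{appendix}.

\begin{lemma}\label{phase}
Let $t>0$ and $0<x<1$. There are continuous phases $\Theta$ of $U$ and $\Theta_0=\Theta_0(s)$ of $U_0$ with the following properties.
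\begin{enumerate}
\item[(a)] The three quantities $|U|^{-2}$, $|U_0|^{-2}$ and $\Theta_0'(s)$ lie in $[1,1+\frac5{36s^2}]$.
\item[(b)] Both phases lie in $(s,s+\frac\pi4]$. Moreover, $\Theta_0\geq s+\frac\pi4-\frac5{36s}$ and $\Theta\geq s+\frac\pi4-\frac5{36s}-\frac1{8t}$.
\item[(c)] $|\Theta-\Theta_0|\leq\frac3{10t}$ and $|U-U_0|\leq\frac7{24t}|U_0|$.
\item[(d)] $|U_0V|\leq\sqrt{11/8}$.
\item[(e)] For fixed $t$, $U=e^{i(s+\pi/4-\varepsilon(t))}+o(1)$ as $x\to0$, where $0<\varepsilon(t)<\frac\pi4$.
\end{enumerate}
\end{lemma}

Now fix $x$, and regard $t=s/\xi$ and
\[
g(s)=\Im(U)\,\Im(U_0)=|U||U_0|\sin\Theta\sin\Theta_0
\]
as functions of $s$. Let $g_+$ and $g_-$ be the positive and negative parts of $g$. The function $g$ is negative only between corresponding zeros of its two factors. We show that each such interval is outweighed by its two neighbours, however large $N$ may be.

\begin{lemma}\label{key}
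Let $p\geq1$, $0<\nu\leq+\infty$ and $W(t)=t^p\varpi(t)/(1+(t/\nu)^2)$. Then
\[
\int_0^{+\infty}W(t)g_+(s)\frac{ds}s\geq\frac75\int_0^{+\infty}W(t)g_-(s)\frac{ds}s.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the weight.} For $\lambda\geq1$ we have
\begin{equation}\label{weight}
W(t)\leq\Lambda\sqrt{W(\lambda t)W(t/\lambda)},\qquad\Lambda=\frac{\lambda+\lambda^{-1}}2\exp\left(\pi t(\lambda+\lambda^{-1}-2)\right).
\end{equation}
To see this, treat the factors of $W$ separately. The power $t^p$ cancels, and $e^{-2\pi t}$ produces the exponential. The factor $(1-e^{-2\pi t})^{-1/2}$ is log-convex in $\log t$, so it contributes at most $1$. For the last factor, use $(1+\lambda^2u)(1+\lambda^{-2}u)\leq\frac14(\lambda+\lambda^{-1})^2(1+u)^2$ for $u\geq0$.

\emph{Step 2: the negative set.} If $g(s)<0$, some multiple $\ell\pi$ lies strictly between $\Theta$ and $\Theta_0$. By Lemma \ref{phase}(b), $\ell\geq1$ and $\ell\pi-\frac\pi4<s<\ell\pi$. Fix $\ell\geq1$, and define $s_\ell$ by $\Theta_0(s_\ell)=\ell\pi$. Since $\frac5{36s}<0.06$ for $s\geq\frac{3\pi}4$, we have $0\leq s_\ell-(\ell\pi-\frac\pi4)<0.06$. Put $T=\ell\pi/\xi$, $d=\frac3{5T}$, and
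\[
\alpha=\max\left(\ell\pi-\frac\pi4,\;s_\ell-d\right),\qquad\beta=\min\left(\ell\pi,\;\ell\pi-\frac\pi4+0.06+\frac1{6T},\;s_\ell+d\right).
\]
Then $\alpha\leq s_\ell<\beta$. Let $\Psi$ denote either $\Theta$ or $\Theta_0$, and let $c=1.026$. We claim that
\begin{equation}\label{three}
\begin{aligned}
\Psi-\ell\pi&\geq s-\beta&&\text{for }s\geq\beta,\\
\ell\pi-\Psi&\geq\alpha-s&&\text{for }\tfrac12\ell\pi\leq s\leq\alpha,\\
-c(\beta-s)\leq\Psi-\ell\pi&\leq c(s-\alpha)&&\text{for }\alpha\leq s\leq\beta.
\end{aligned}
\end{equation}
If $\beta$ equals one of its first two entries, Lemma \ref{phase}(b) gives $\Psi-\ell\pi\geq s-\beta$ for all $s\geq\alpha$, because $t\geq\frac34T$ there. If $\alpha$ equals its first entry, then $\Psi-\ell\pi\leq s-\alpha$ for all $s$.

For the entries $s_\ell\pm d$, note that $s\geq\frac12\ell\pi$ implies $t\geq\frac12T$, so that $|\Psi-\Theta_0|\leq d$ by Lemma \ref{phase}(c). By Lemma \ref{phase}(a), $\Theta_0'\geq1$ everywhere and $\Theta_0'\leq c$ for $s\geq\frac{3\pi}4$. Integrating these bounds from $s_\ell$ gives the remaining cases of \eqref{three}.

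It follows that the part of the negative set belonging to $\ell$ lies in $[\alpha,\beta]$. On this interval,
\begin{equation}\label{neg}
g_-(s)\leq\sin(c(s-\alpha))\sin(c(\beta-s))\leq c^2\sin(s-\alpha)\sin(\beta-s).
\end{equation}

\emph{Step 3: the neighbours.} Take $\lambda=\beta/\alpha\leq\frac43$, and let $\alpha\leq s\leq\beta$. Since $\beta-\alpha\leq\frac\pi4$,
\begin{equation}\label{windows}
\ell\pi-\frac\pi2\leq\frac s\lambda\leq\alpha,\qquad\beta\leq\lambda s\leq\ell\pi+\frac\pi3.
\end{equation}
At the point $\lambda s$, \eqref{three} and Lemma \ref{phase}(b) give $u\leq\Psi-\ell\pi\leq u+\frac\pi4\leq\pi-u$, where $u=\lambda(s-\alpha)\leq\frac\pi3$. At the point $s/\lambda$, they give $(\beta-s)/\lambda\leq\ell\pi-\Psi\leq\frac\pi2$. Hence, by Lemma \ref{phase}(a),
\[
g(\lambda s)\geq\frac{\sin^2(\lambda(s-\alpha))}{1.026},\qquad g(s/\lambda)\geq\frac{\sin^2((\beta-s)/\lambda)}{1.057}.
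\]
For $0\leq v\leq\frac\pi4$ and $1\leq\lambda\leq\frac43$ we have
\[
\lambda\sin(v/\lambda)\geq\sin v,\qquad\lambda^{-1}\sin(\lambda v)\geq\tfrac34\sin\left(\tfrac43v\right)\geq\tfrac{3\sqrt6}8\sin v.
\]
Together with \eqref{neg}, these inequalities yield
\begin{equation}\label{geo}
\sqrt{g(\lambda s)g(s/\lambda)}\geq\frac{3\sqrt6/8}{c^2\sqrt{1.026\cdot1.057}}\,g_-(s)\geq0.83\,g_-(s).
\end{equation}

\emph{Step 4: conclusion.} The length $\beta-\alpha$ is at most each of $\frac\pi4$, $\frac6{5T}$ and $0.06+\frac1{6T}$. Therefore
\[
T(\beta-\alpha)^2\leq\left(0.06\,T+\frac16\right)(\beta-\alpha)\leq0.072+\frac\pi{24}<0.203.
\]
On $[\alpha,\beta]$ we have $t\leq T$. Also $\lambda+\lambda^{-1}-2=(\beta-\alpha)^2/(\alpha\beta)$ and $\alpha\beta\geq(\frac{3\pi}4)^2$. Consequently
\[
\Lambda\leq\frac{25}{24}\exp\left(\frac{16\cdot0.203}{9\pi}\right)<1.17.
\]
By the arithmetic--geometric mean inequality, \eqref{weight} and \eqref{geo},
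\[
W(\lambda t)g(\lambda s)+W(t/\lambda)g(s/\lambda)\geq\frac{2\cdot0.83}{1.17}W(t)g_-(s)\geq\frac75W(t)g_-(s).
\]
Integrate over $[\alpha,\beta]$ against the dilation-invariant measure $ds/s$, and sum over $\ell$. By \eqref{windows}, the intervals traversed by $\lambda s$ and $s/\lambda$ do not overlap, either for the same $\ell$ or for different values of $\ell$. The lemma follows.
\end{proof}

We apply Lemma \ref{key} with $p=2N+1$. By \eqref{stieltjes} and \eqref{densities}, it shows that $(-1)^NR_N^{\sB}(\nu,\zeta)>0$ for all $\nu>0$ and $N\geq0$. The case $\nu=+\infty$ gives $(-1)^N\sB_N(\zeta)>0$. In the identity
\[
\sB_N(\zeta)\nu^{-2N}=R_N^{\sB}(\nu,\zeta)-R_{N+1}^{\sB}(\nu,\zeta),
\]
the two remainders have opposite signs, so the series is enveloping. The lemma also implies $\int W|g|\,ds/s\leq6\int Wg\,ds/s$. Taking $\nu=+\infty$ in this inequality gives the bound for complex order. This proves part (ii) of Theorem \ref{thm2}.

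\subsection{The first series for $0<x<1$}

Let $N\geq1$. By \eqref{stieltjes} and \eqref{densities},
\begin{equation}\label{Aint}
(-1)^N\nu^{2N}R_N^{\sA}(\nu,\zeta)=\int_0^{+\infty}\frac{t^{2N-1}\varpi(t)}{1+(t/\nu)^2}\,\frac2\pi V\,\Im(U)\,dt.
\end{equation}
Since $\frac2\pi V\,\Im(U_0)=-2\Ai(-y)\Ai'(-y)$, Lemma \ref{phase}(c) and (d) give $c_0<\frac34$ and
\begin{equation}\label{Aapprox}
\left|\frac2\pi V\,\Im(U)+2\Ai(-y)\Ai'(-y)\right|\leq\frac2\pi\sqrt{\frac{11}8}\,\frac7{24t}<\frac{0.218}t.
\end{equation}
For $p\geq1$, the binomial series gives
\[
\int_0^{+\infty}t^{p-1}\varpi(t)\,dt=\frac{\Gamma(p)}{(2\pi)^p}Z(p),\qquad Z(p)=\sum_{l=0}^\infty\binom{2l}l\frac{4^{-l}}{(l+1)^p}.
\]
As $Z(1)=2$, we have $1\leq Z(p)\leq1+2^{1-p}$. Hence the modulus of \eqref{Aint} is at most $\chi(\theta)\Gamma(2N)(2\pi)^{-2N}$ times
\[
c_0Z(2N)+\frac{2\pi\cdot0.218}{2N-1}Z(2N-1)\leq c_0+\frac34\,2^{1-2N}+\frac{2.74}{2N-1}<c_0+\frac4{2N-1}.
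\]
This proves \eqref{Abound}. Letting $\nu\to+\infty$ gives the corresponding upper bound for $|\sA_N(\zeta)|$.

For the lower bound, fix $y_0>0$ and choose $\zeta=y_0(\pi/N)^{2/3}$. With respect to the probability measure proportional to $t^{2N-1}\varpi(t)\,dt$, the variable $\pi t/N$ tends to $1$ in probability, and so $y$ tends to $y_0$. The function $\Ai(-y)\Ai'(-y)$ is bounded and continuous. Therefore \eqref{Aapprox} yields
\[
(-1)^N\frac{(2\pi)^{2N}}{\Gamma(2N)}\sA_N(\zeta)\to-2\Ai(-y_0)\Ai'(-y_0)\qquad(N\to+\infty).
\]
Since $y_0$ is arbitrary, $c_0$ is optimal.

Finally, fix $N\geq1$ and let $x\to0$, so that $\xi\to+\infty$. For each $t$ we have $V=\cos(s+\frac\pi4)+o(1)$. By Lemma \ref{phase}(e),
\[
2V\,\Im(U)=-\sin\varepsilon(t)+\cos(2t\xi-\varepsilon(t))+o(1).
\]
Dominated convergence, justified by \eqref{Aapprox}, and the Riemann--Lebesgue lemma give
\[
\lim_{x\to0}(-1)^N\sA_N(\zeta)=-\frac1\pi\int_0^{+\infty}t^{2N-1}\varpi(t)\sin\varepsilon(t)\,dt<0.
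\]
Since $(-1)^N\sA_N(0)>0$ by part (i), $\sA_N$ vanishes at some $x\in(0,1)$. At this $x$ the remainder cannot vanish for all $\nu>0$. Otherwise $F_0$ would be a polynomial in $\nu^{-2}$, whereas its jump \eqref{jump} is not identically zero. This completes the proof of Theorem \ref{thm2}. \qed

\section{Asymptotics for the late coefficients}\label{section4}

We prove Theorem \ref{thm3} by applying the lemmas of Section \ref{section2} in the variable $w=\nu^{2/3}$. Fix $r>|a|$. For $|w|\geq r$, put
\[
G_j(w,a)=2^{-\frac13}\pi w^{\frac12}X_j\left(w^{\frac32},\,w^{\frac32}(1+a/w),\,-2^{\frac13}a\right),
\]
where $\arg(1+a/w)$ takes its principal value. By \eqref{trans} and its companion for $Y_\nu$,
\begin{equation}\label{Gexp}
G_j(w,a)\sim\sum_{n=0}^\infty\frac{p_{j,n}(a)}{w^n}
\end{equation}
along each ray in $|\arg w|<\frac\pi3$. For $l$ modulo $3$, define
\[
F(w)=\omega^{-jl}G_j(\omega^lw,\omega^la)\qquad\text{when }|\arg(\omega^lw)|<\frac\pi3.
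\]
This function is bounded along non-dividing rays by \eqref{Gexp}, and \eqref{crude} supplies the growth condition of Lemma \ref{CH}.

Put $\eta(t,b)=iH^{(1)}_{it}(it-ibt^{1/3})$. We apply Lemma \ref{connection} with
\[
\nu=-it,\qquad z=e^{-\frac\pi2i}t\left(1-bt^{-\frac23}\right),\qquad y=-2^{\frac13}\omega b.
\]
For $|b|=|a|$, it gives
\[
\omega^{-j}G_j\left(e^{\frac\pi3i}t^{\frac23},\omega^2b\right)-G_j\left(e^{-\frac\pi3i}t^{\frac23},\omega b\right)=2^{-\frac13}\pi i\,\omega^jt^{\frac13}e^{-2\pi t}e_j(b)\eta(t,b).
\]
The dividing ray $w=-\omega^{-l}t^{2/3}$ has the sector of index $l+2$ on its clockwise side and that of index $l+1$ on its other side. Taking $b=\omega^la$, we get
\begin{equation}\label{jump3}
\Delta\left(-\omega^{-l}t^{\frac23}\right)=2^{-\frac13}\pi i\,\omega^{-jl}t^{\frac13}e^{-2\pi t}e_j(\omega^la)\eta(t,\omega^la).
\end{equation}

Olver's transitional expansion of the Hankel function \cite[(10.19.9)]{DLMF} is
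\[
H^{(1)}_\nu(\nu+a\nu^{\frac13})\sim\frac{2^{\frac43}e^{-\frac\pi3i}}{\nu^{\frac13}}\Ai\left(2^{\frac13}e^{-\frac\pi3i}a\right)\sum_{m=0}^\infty\frac{P_m(a)}{\nu^{\frac{2m}3}}+\frac{2^{\frac53}e^{\frac\pi3i}}\nu\Ai'\left(2^{\frac13}e^{-\frac\pi3i}a\right)\sum_{m=0}^\infty\frac{Q_m(a)}{\nu^{\frac{2m}3}}.
\]
It is valid in closed subsectors of $-\frac\pi2<\arg\nu<\frac{3\pi}2$. In particular $\eta(t,b)=\cO(t^{-1/3})$, so the jumps decay exponentially and Lemma \ref{CH} applies. Comparing \eqref{CHformula} with \eqref{Gexp} in the sector $l=0$ gives $p_{j,n}(a)=\cI[\sigma^n]$. Comparing them in the sector $l=1$ gives the symmetry $p_{j,n}(\omega a)=\omega^{n+j}p_{j,n}(a)$. The circle contributes $\cO(r^n)$ to $\cI[\sigma^n]$, so by \eqref{jump3},
\begin{equation}\label{pint}
p_{j,n}(a)=\frac{(-1)^n}{3\cdot2^{\frac13}}\sum_{l=0}^2\omega^{-l(n+j)}e_j(\omega^la)\int_{r^{3/2}}^{+\infty}t^{\frac{2n-2}3}e^{-2\pi t}\eta(t,\omega^la)\,dt+\cO_a(r^n).
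\end{equation}

Now use the Hankel expansion with $\nu=it$ and with $\bar\omega b$ in place of $a$. By the symmetry just proved, it becomes
\[
\eta(t,b)=2^{\frac43}\sum_{m=0}^{M-1}(-1)^m\frac{E_m(b)}{t^{\frac{2m+1}3}}+\cO_{b,M}\left(t^{-\frac{2M+1}3}\right)\qquad(t\geq r^{\frac32}).
\]
Substitute this into \eqref{pint}. For $n>M$, extending the resulting integrals down to $t=0$ costs a further $\cO_{a,M}(r^n)$. They are then gamma integrals. Since $r^n$ is negligible compared with the stated error term, Theorem \ref{thm3} follows. \qed

\medskip
The argument also shows that \eqref{CHformula}, with the jumps \eqref{jump3}, is an exact remainder formula for the two series in \eqref{trans}. As a numerical illustration, the leading term of Theorem \ref{thm3} approximates $P_3(0)=-\frac1{225}=-0.00444\ldots$ by $-(4\sqrt3\pi^3)^{-1}=-0.00465\ldots$.

\section{Discussion}\label{section5}

The resurgence formulas for nearly equal order and argument hold for every $\kappa$ and every truncation index. They are the values at $x=1$ of formulas that are analytic in $\Re(x)>0$. The integral over the circle cannot simply be dropped, since for $|\Re(\kappa)|\geq N+\frac{j+1}3$ the separate integrals of $h_\kappa$ and $h_{-\kappa}$ in \eqref{rem} are not absolutely convergent at $t=0$.

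Our bounds by neglected terms concern Olver's series. For the series \eqref{ND} itself with $\kappa\neq0$, Corollary \ref{cor} gives bounds only in the form of integrals. For positive order and argument, however, one can always take $x$ to be their ratio and apply Theorem \ref{thm2}.

Several questions remain. For complex $\nu$, the factor $6$ in Theorem \ref{thm2}(ii) is presumably not optimal, and we do not know whether it can be replaced by $1$. We also do not know whether $\nu^{2N}|R_N^{\sA}(\nu,\zeta)|\leq\sup_{\zeta'>0}|\sA_N(\zeta')|$ for all $\nu>0$, $\zeta>0$ and $N\geq 1$. Theorem \ref{thm2}(iii) gives this up to a factor that tends to $1$ as $N\to+\infty$. Finally, the Coulomb case of the question in \cite{Nemes24} is not treated here.

\appendix

\section{Auxiliary estimates}\label{appendix}

We prove Lemma \ref{phase}. Here $t$ is fixed, and $s=t\xi$ runs over $(0,+\infty)$ as $x$ decreases from $1$ to $0$. Primes on $U$, $U_0$ and the phases denote derivatives with respect to $s$.

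\emph{The differential equations.} The Liouville transformation of the modified Bessel equation and of Airy's equation gives
\[
U''+(1+q)U=0,\quad q=\frac{(1-\tau^2)(5-\tau^2)}{4t^2\tau^6};\qquad U_0''+(1+q_0)U_0=0,\quad q_0=\frac5{36s^2}.
\]
Both $q$ and $q_0$ are positive and decreasing in $s$. We claim that
\begin{equation}\label{qq}
q<q_0,\qquad\int_0^{+\infty}(q_0-q)\,ds=\frac1{6t}.
\end{equation}
The inequality is equivalent to $\xi<\frac{\sqrt5}3\tau^3((1-\tau^2)(5-\tau^2))^{-1/2}$. Both sides vanish at $\tau=0$, and $d\xi/d\tau=\tau^2/(1-\tau^2)$. With $u=\tau^2$, comparison of the derivatives reduces the claim to
\[
5(15-12u+u^2)^2-9(1-u)(5-u)^3=4u^2(15+6u-u^2)>0,
\]
which holds for $0<u<1$. Direct integration gives
\[
t\int_s^{+\infty}(q_0-q)\,ds=\frac16+\frac5{36\xi}-\frac5{12\tau^3}+\frac1{4\tau}.
\]
This tends to $\frac16$ as $\tau\to0$, because $\xi=\frac13\tau^3+\frac15\tau^5+\cO(\tau^7)$. Thus \eqref{qq} holds.

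\emph{Behaviour as $s\to+\infty$.} We have $U_0=e^{i(s+\pi/4)}+o(1)$. Since $\xi=\log(2/x)-1+o(1)$, the power series of $I_{-it}$ gives $U=e^{i(s+\pi/4-\varepsilon(t))}+o(1)$, where
\[
\varepsilon(t)=\frac\pi4+t\log t-t-\Im\log\Gamma(1+it)=\int_0^{+\infty}\frac{(\{u\}-\{u\}^2)\,ut}{(u^2+t^2)^2}\,du.
\]
The second equality is Stirling's formula with the Euler--Maclaurin remainder
\[
\frac12\int_0^{+\infty}\frac{\{u\}-\{u\}^2}{(u+z)^2}\,du
\]
at $z=it$, and $\{u\}$ is the fractional part of $u$. Both asymptotic formulas may be differentiated. From $0\leq\{u\}-\{u\}^2\leq\min(u,\frac14)$ we obtain $0<\varepsilon(t)<\min(\frac\pi4,\frac1{8t})$. This proves (e). We fix the phases by requiring $\Theta-s\to\frac\pi4-\varepsilon(t)$ and $\Theta_0-s\to\frac\pi4$.

\emph{Proof of (a).} We use Sonine's classical argument. If $v=\Re(e^{i\gamma}U)$ with $\gamma$ real, then $v^2+v'^2/(1+q)$ has derivative $-q'v'^2/(1+q)^2\geq0$ and limit $1$. Hence
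\begin{equation}\label{sonine}
v^2+\frac{v'^2}{1+q}\leq1.
\end{equation}
As $\gamma$ is arbitrary, $|U|\leq1$ and $|U'|^2\leq1+q$. The Wronskian relation is $1=\Im(\overline UU')=|U|^2\Theta'$, and it gives $1\leq|U||U'|$. Therefore
\begin{equation}\label{thetaprime}
1\leq\Theta'=|U|^{-2}\leq1+q.
\end{equation}
The same holds for $U_0$ with $q_0$ in place of $q$. Since $q<q_0$, this proves (a).

\emph{Proof of (b) and (c).} Integrating \eqref{thetaprime} and its analogue for $\Theta_0$ over $(s,+\infty)$ gives all of (b), except for the inequalities $\Theta,\Theta_0>s$.

Variation of parameters gives
\[
e^{i\varepsilon(t)}U(s)=U_0(s)+\int_s^{+\infty}\Im\left(\overline{U_0(s)}U_0(u)\right)(q_0(u)-q(u))\,e^{i\varepsilon(t)}U(u)\,du.
\]
By (a) and \eqref{qq}, it follows that $|e^{i\varepsilon(t)}U/U_0-1|\leq\frac1{6t}$. As $\varepsilon(t)<\frac1{8t}$, this proves the second inequality in (c). For $t\geq\frac13$ it also gives
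\begin{equation}\label{delta}
|\Theta-\Theta_0|\leq\frac1{8t}+\arcsin\frac1{6t}\leq\left(\frac18+\frac\pi{18}\right)\frac1t<\frac3{10t}.
\end{equation}

The Airy phase satisfies $\Theta_0(0+)=\frac\pi6$ \cite[\S9.8]{DLMF}. The value $\Theta(0+)$ is a branch of $\arg I_{-it}(t)$ that depends continuously on $t$. Its sine is positive, by \eqref{hpos} with $x=1$, and it tends to $\frac\pi6$ as $t\to+\infty$, by \eqref{delta}. Hence $\Theta(0+)>0$ for all $t$. Since $\Theta-s$ and $\Theta_0-s$ are non-decreasing, (b) is complete. For $t<\frac13$, part (b) gives $|\Theta-\Theta_0|\leq\frac\pi4<\frac3{10t}$, which completes (c).

\emph{Proof of (d).} With $v=\Im(U_0)$ we have $V=v'-v/(6s)$. By the analogue of \eqref{sonine} for $U_0$ and the Cauchy--Schwarz inequality,
\[
V^2\leq1+q_0+\frac1{36s^2}=1+\frac1{6s^2}.
\]
For $y\geq1$, that is $s\geq\frac23$, this gives $|U_0V|\leq\sqrt{11/8}$. On $0\leq y\leq1$, both $\Ai^2(-y)+\Bi^2(-y)$ and $|\Ai'(-y)|$ are decreasing, the first zero of $\Ai'$ being $-1.018\ldots$ \cite[\S9.8(iii), \S9.9]{DLMF}. Hence $|U_0V|\leq2\pi\Ai(0)|\Ai'(0)|=1/\sqrt3$ on this interval. \qed

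\end{document}
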